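\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\NM}{\mathfrak{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Sym}{\mathrm{Sym}}

\title[Massless graphs with the fewest master integrals]{Massless Feynman graphs with the fewest master integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a massless propagator whose vacuum graph is simple and 3-connected has at least $\beta(\beta+1)/2$ master integrals, where $\beta$ is Crapo's beta invariant of the graph. The graphs that attain this bound are exactly those of vertex width three. As a consequence, we obtain a closed formula for the number of master integrals of every graph that avoids five explicit minors, including all zigzags and ladders. The bound comes from pairs of critical points of the graphic hyperplane arrangement.
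\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Bitoun, Bogner, Klausen and Panzer \cite{BBKP} proved that the number of master integrals of a family of Feynman integrals is an Euler characteristic, following a count of critical points by Lee and Pomeransky \cite{LP}. This number can be computed for one small graph at a time, but it is hard to predict from the graph. Closed formulas are known for the massive sunrise graphs \cite{BBKP,KK}. Among massless propagators, they are known for series-parallel graphs, for wheels, and for insertions of these into one another \cite{BBKP}. We are aware of no combinatorial formula for a larger class of propagators, and of no sharp general lower bound. Massless propagators are the natural place to look for one, because their number of master integrals depends on nothing but a graph. We give a lower bound for all of them and classify the graphs for which it is an exact formula (Theorems \ref{thm:Intro} and \ref{thm:Main}).

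Throughout, $G=(V,E)$ is a graph with $m\geq 2$ edges that is 2-connected, in the sense that its cycle matroid is connected. Let $\T=(\C^*)^E/\C^*$ and let $\chi$ denote the topological Euler characteristic.

\begin{defn}
The \emph{Kirchhoff polynomial} of $G$ is $\psi_G=\sum_T\prod_{e\in T}x_e$, where $T$ ranges over the spanning trees. The \emph{number of master integrals} of $G$ is
\[
\NM(G)=(-1)^{m-1}\,\chi\big(\{x\in\T \mid \psi_G(x)\neq 0\}\big).
\]
\end{defn}

To explain the name, cut an edge $f$ of the vacuum graph $G$ and send an external momentum through its ends. After normalizing this momentum, the Lee--Pomeransky polynomial of the resulting propagator is $\psi_G(1/x)\prod_e x_e$ evaluated at $x_f=1$. Let $I(\nu)$ be its Feynman integral in dimension $d$ with indices $\nu$. By the main theorem of \cite{BBKP}, $\NM(G)$ is the dimension over $\C(d,\nu)$ of the span of the integrals $I(\nu+n)$ for $n\in\Z^{m-1}$. This count includes subtopologies and does not use symmetries of the graph.

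\begin{defn}
The \emph{beta invariant} \cite{Crapo} of a matroid $M$ on $E$ is
\[
\beta(M)=(-1)^{\mathrm{rk}\,E}\sum_{A\subset E}(-1)^{|A|}\,\mathrm{rk}\,A,
\]
and $\beta(G)$ is the beta invariant of the cycle matroid of $G$. The graph $G$ has \emph{vertex width at most three} \cite{Brown} if its edges can be ordered as $e_1,\dots,e_m$ so that, for each $\ell$, at most three vertices meet both $\{e_1,\dots,e_\ell\}$ and $\{e_{\ell+1},\dots,e_m\}$.
\end{defn}

Brown introduced vertex width to single out graphs whose periods can be integrated one edge at a time. The same class appears in our main result.

\begin{thm}\label{thm:Intro}
Let $G$ be a simple 3-connected graph. Then
\[
\NM(G)\geq\binom{\beta(G)+1}{2},
\]
and equality holds if and only if $G$ has vertex width at most three.
\end{thm}

Theorem \ref{thm:Main} extends this to all 2-connected graphs. For the graphs that exceed the bound, Proposition \ref{prop:Euler} expresses the excess through further Euler characteristics, but we do not have a combinatorial formula for it.

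The paper is organized as follows. Section \ref{sec:Background} recalls how Euler characteristics count critical points. In Section \ref{sec:Zero}, we bound $\NM(G)$ from below by a number of solutions in dimension $d=0$, and we build such solutions from pairs of critical points of a hyperplane arrangement. In Section \ref{sec:Minors}, we show that each forbidden minor for vertex width three forces an additional solution. Section \ref{sec:Formula} states Theorem \ref{thm:Main} and proves the formula for vertex width three. Section \ref{sec:Monodromy} uses monodromy to show that every pair of critical points contributes, and Section \ref{sec:Count} completes the proofs.

\section{Configurations and their Critical Points}\label{sec:Background}

This section fixes notation and records the known results that we use to count critical points. For matroid terminology we follow \cite{Oxley}. Vectors in $\C^E$ are multiplied and divided coordinatewise.

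A \emph{configuration} is a subspace $W\subset\C^E$ of dimension $r$ with $0<r<m$. The coordinate functions on $W$ represent a matroid $M$. The orthogonal complement $W^\perp$ with respect to $\sum_e z_e\phi_e$ represents $M^*$. The minors $M\setminus f$ and $M/f$ are represented by restricting $W$ and $\{z\in W\mid z_f=0\}$ to $E-f$, and we refer to these configurations by the names of the minors. The configuration of $G$ is its cut space, which consists of the vectors $(p_i-p_j)_{ij\in E}$ with $p\in\C^V$, for a fixed orientation.

\begin{defn}
For $x\in\C^E$, let $Q_x$ be the bilinear form $\sum_e x_ez_ez'_e$ on $W$, and let
\[
K_x=\{z\in W\mid xz\in W^\perp\}
\]
be its kernel. We set $X_k=\{x\in\T\mid \dim K_x=k\}$.
\end{defn}

For the cut space of $G$, we have $\det Q_x=\psi_G(x)$ in a suitable basis, and $K_x$ is the kernel of the Laplacian with edge weights $x$, modulo constants.

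We use the following standard facts about $\beta$ for matroids with at least two elements \cite{Crapo,OTbook}. It is invariant under duality, it is nonnegative, and it is positive exactly for connected matroids. If $f$ is neither a loop nor a coloop, then $\beta(M)=\beta(M\setminus f)+\beta(M/f)$. Finally, the arrangement complement
\[
P(W)=\{[z]\in\P W\mid z_e\neq0\text{ for all }e\}
\]
has Euler characteristic $(-1)^{r-1}\beta(M)$.

\begin{thm}[\cite{FK,Huh}]\label{thm:Huh}
Let $U$ be a smooth irreducible closed subvariety of an algebraic torus. A monomial in the coordinates with generic complex exponents has exactly $(-1)^{\dim U}\chi(U)$ critical points on $U$, and they are nondegenerate.
\end{thm}

We apply this theorem to two varieties. The first is $X_0$. For generic $u\in\C^E$, we find that $\NM(G)$ is the number of points $x\in X_0$ with
\begin{equation}\label{eqn:Critical}
s\,x_e\frac{\partial\log\psi_G}{\partial x_e}=u_e\quad\text{for all }e,\qquad\text{where } s=\frac1r\sum_e u_e.
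\end{equation}
The exponent $s$ plays the role of $d/2$.

The second is $P(W)$, where the count goes back to Varchenko \cite{Var} and Orlik and Terao \cite{OT}. Let $\Pi=\{u\in\C^E\mid\sum_eu_e=0\}$. For $u\in\Pi$, a point $[z]\in P(W)$ is critical for $\prod_e z_e^{u_e}$ if and only if $\phi=u/z$ lies in $W^\perp$. We therefore define
\[
\Lambda=\big((W\setminus0)\times(W^\perp\setminus0)\big)/\C^*,\qquad \pi:\Lambda\to\Pi,\quad \pi(z,\phi)=z\phi,
\]
where $(z,\phi)$ is identified with $(\lambda z,\phi/\lambda)$. Both $\Lambda$ and $\Pi$ are irreducible of dimension $m-1$, and $\pi$ is unchanged when $W$ and $W^\perp$ are exchanged. For graphs, the points of a fiber are the fixed-energy harmonic functions of Abrams and Kenyon \cite{AK}.

Call a point of $\Lambda$ \emph{simple} if $\pi$ is a local isomorphism there. The differential of $\pi$ is $\dot z\phi+z\dot\phi$. So if $z$ has no zero coordinate, then $(z,\phi)$ is simple if and only if $K_{\phi/z}=\C z$. By Theorem \ref{thm:Huh}, a generic fiber of $\pi$ consists of $\beta(M)$ simple points. Simple points persist when $u$ is perturbed, so no fiber has more of them.

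\begin{defn}
Let $\Pi^\circ$ be the set of $u\in\Pi$ with $\beta(M)$ simple points in their fiber. These points form a covering space of $\Pi^\circ$, and $\Gamma(M)$ denotes its monodromy group.
\end{defn}

The set $\Pi^\circ$ is open and contains the complement of a hypersurface. Removing a further hypersurface does not change the monodromy group. Since $\Lambda$ is irreducible, $\Gamma(M)$ is transitive.

\section{Solutions in Dimension Zero}\label{sec:Zero}

Here we rewrite (\ref{eqn:Critical}) in a form that still makes sense at $s=0$. Identify $\Sym^2W$ with the symmetric $E\times E$ matrices whose columns lie in $W$. We regard $S\in\Sym^2W$ as a map $W^*\to W$, and $Q_x$ as a map $W\to W^*$.

\begin{defn}
A \emph{solution} for $u\in\C^E$ is a pair $(x,S)$ with $x\in\C^E\setminus0$ and $S\in\Sym^2W$ such that, for some $s\in\C$,
\[
SQ_x=s\cdot\mathrm{id}\qquad\text{and}\qquad x_eS_{ee}=u_e\ \text{ for all }e.
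\]
We identify $(x,S)$ with $(\lambda x,S/\lambda)$. A solution for $u\in\Pi$ is \emph{regular of rank $k$} if it is isolated among the solutions for $u$ and $\mathrm{rank}\,S=\dim K_x=k$.
\end{defn}

Taking traces gives $rs=\sum_eu_e$. If $u\in\Pi$, the first equation therefore says that $S\in\Sym^2K_x$. If $u\in\C^E$ is generic, it says that $S=sQ_x^{-1}$, and for a graph the second equation becomes (\ref{eqn:Critical}).

\begin{lemma}\label{lem:Persist}
Let $(x,S)$ be a regular solution of rank $k$ for $u\in\Pi$. Every sufficiently small neighborhood of $(x,S)$ contains a solution for each $u'\in\C^E$ that is close enough to $u$. When $u'\in\Pi$, the solutions in this neighborhood are regular of rank $k$.
\end{lemma}

\begin{proof}
Fix the scaling by setting a nonzero coordinate of $x$ equal to one. Extend a basis of $K_x$ to a basis of $W$. For $(x',S')$ near $(x,S)$, write
\[
Q_{x'}=\begin{bmatrix}A&B\\B^T&C\end{bmatrix},\qquad S'=\begin{bmatrix}\Sigma&S_1\\S_1^T&S_2\end{bmatrix},
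\]
where $A$ and $\Sigma$ are $k\times k$. Both $C$ and $\Sigma$ are invertible. Block multiplication shows that $S'Q_{x'}=s\cdot\mathrm{id}$ is equivalent to
\begin{gather*}
S_1=-\Sigma BC^{-1},\qquad S_2=sC^{-1}+C^{-1}B^T\Sigma BC^{-1},\\
A-BC^{-1}B^T=s\Sigma^{-1}.
\end{gather*}
Use the first line to define $S'$ in terms of $(x',\Sigma,s)$, and consider the map
\[
(x',\Sigma,s)\longmapsto\big(A-BC^{-1}B^T-s\Sigma^{-1},\ (x'_eS'_{ee})_{e\in E}\big).
\]
Its source and target both have dimension $m+\binom{k+1}2$, and its fiber over $(0,u')$ consists of the nearby solutions for $u'$. A holomorphic map between manifolds of equal dimension is open, with finite fibers, near an isolated point of a fiber. This gives existence and isolatedness. If $u'\in\Pi$, then $s=0$ and the Schur complement $A-BC^{-1}B^T$ vanishes. Hence $\dim K_{x'}=k=\mathrm{rank}\,S'$.
\end{proof}

\begin{cor}\label{cor:Lower}
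Let $W$ be the cut space of $G$. Every $u\in\Pi$ has at most $\NM(G)$ regular solutions.
\end{cor}

\begin{proof}
Choose disjoint neighborhoods of finitely many regular solutions, and take a generic $u'\in\C^E$ near $u$. Each neighborhood contains a solution for $u'$, and there are $\NM(G)$ such solutions in total.
\end{proof}

The next construction reflects the familiar factorization of massless integrands in two dimensions into holomorphic and antiholomorphic parts \cite{DP}. Critical points in integer and in generic dimension are compared for general Feynman integrands by Stawinski and Sturmfels \cite{SS}.

\begin{prop}\label{prop:Pairs}
Let $u\in\Pi$ be generic and let $(z,\phi)$ and $(z',\phi')$ lie in $\pi^{-1}(u)$. Then
\[
x=\frac{u}{zz'},\qquad S=\tfrac12\big(z\,z'^{\,T}+z'z^T\big)
\]
is a solution for $u$, and it determines the unordered pair of points. It is regular if the two points coincide, or if they are distinct and $\dim K_x=2$.
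\end{prop}

\begin{proof}
We have $xz=\phi'$ and $xz'=\phi$, so $z,z'\in K_x$ and $(x,S)$ is a solution. The lines $\C z$ and $\C z'$ are recovered by factoring the quadratic form $S$. If the points coincide, then $K_x=\C z$ because the point is simple. So $\mathrm{rank}\,S=\dim K_x\leq2$ in both of the stated cases.

Let $(\tilde x,\tilde S)$ be a nearby solution for $u$. Then $\dim K_{\tilde x}\leq 2$, so $\tilde S$ is the symmetric product of two vectors $w,w'\in K_{\tilde x}$, and $u=\tilde xww'$. Thus $(w,\tilde xw')$ and $(w',\tilde xw)$ lie in the finite set $\pi^{-1}(u)$. This leaves finitely many possibilities for $(\tilde x,\tilde S)$.
\end{proof}

\begin{ex}
The graph $K_4$ is the vacuum graph of the two-loop kite, and $\beta(K_4)=2$. Its Laplacian is nonzero on $\T$, so $\dim K_x\leq2$. The two points of a generic fiber give two regular solutions of rank one and one of rank two. These account for the three master integrals of the kite.
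\end{ex}

\section{Graphs with a Forbidden Minor}\label{sec:Minors}

The goal of this section is to find a regular solution of rank three whenever the vertex width is larger than three. Let $H$ be the graph obtained from the cube by replacing one vertex with a triangle on its three neighbors. Let $\Fcal$ consist of $K_5$, $K_{3,3}$, the cube, the octahedron and $H$.

\begin{thm}[Black, Crump, DeVos and Yeats \cite{BCDY}]\label{thm:BCDY}
A simple 3-connected graph has vertex width at most three if and only if it has no minor in $\Fcal$.
\end{thm}

\begin{thm}\label{thm:RankThree}
Suppose that $G$ has a minor in $\Fcal$. Then every $u$ in some nonempty Euclidean open subset of $\Pi$ has a regular solution of rank three.
\end{thm}

We construct such a solution for each graph in $\Fcal$ and then carry it up to $G$ one edge at a time. Comparing a model with its faces by sending the remaining exponents to zero is a technique from algebraic statistics \cite{CS,GMS}. To apply it here, we need a general position condition on the kernel. For a subspace $K\subset\C^E$, let $K^2$ be the span of the products of two elements of $K$.

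\begin{defn}
A three-dimensional subspace $K\subset\C^E$ is \emph{rich} if
\begin{enumerate}
\item[(R1)] $\dim K^2=6$, and
\item[(R2)] every $y\in\C^E$ with $yK\subset K^2$ lies in $K$.
\end{enumerate}
A configuration is \emph{spatial} if some $u\in\Pi$ has a regular solution $(x,S)$ of rank three with $x\in\T$ and $K_x$ rich.
\end{defn}

Condition (R1) is the absence of a conic at infinity in the sense of Connelly \cite{Connelly}. Richness is an open condition. Indeed, (R1) is open, and given (R1), condition (R2) says that the natural map $\C^E\to\mathrm{Hom}(K,\C^E/K^2)$ has the smallest possible kernel.

If no coordinate vanishes identically on $K$, we regard the coordinates as \emph{marked points} of the plane $\P(K^*)$, and the elements of $K$ as linear forms on it.

\begin{lemma}\label{lem:Rich}
Suppose that $\dim K=3$ and that no coordinate vanishes identically on $K$. Each of the following implies that $K$ is rich.
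\begin{enumerate}
\item[(a)] The restriction of $K$ to some subset $E'\subset E$ is rich.
\item[(b)] There are non-concurrent lines $L_1,L_2,L_3$ that each contain three distinct marked points, and for $i=1,2$ the marked points outside $L_i\cup L_3$ span the plane.
\item[(c)] There are non-concurrent lines $L_1,L_2,L_3$ that each contain three distinct marked points lying on neither of the other two lines.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), $K^2$ has dimension six and restricts injectively to $E'$. Let $yK\subset K^2$. After subtracting an element of $K$, we may assume that $y$ vanishes on $E'$. Then $yK=0$, so $y=0$.

In cases (b) and (c), let $\ell_i\in K$ define $L_i$. A quadratic form that vanishes at three points of $L_i$ is divisible by $\ell_i$. No nonzero quadratic form is divisible by all three, which proves (R1). If $yK\subset K^2$, the same observation gives $y\ell_i=k_i\ell_i$ with $k_i\in K$. So $y$ agrees with $k_i$ at the marked points outside $L_i$. No point lies on all three lines, so it suffices to show that $k_1=k_2=k_3$. This is immediate in case (b). In case (c), the form $k_1-k_2$ vanishes at two points of $L_3$, so $k_1-k_2=c_3\ell_3$. Likewise $k_2-k_3=c_1\ell_1$ and $k_3-k_1=c_2\ell_2$. The sum of these equations and the independence of the $\ell_i$ give $c_1=c_2=c_3=0$.
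\end{proof}

\begin{lemma}\label{lem:X3}
Let $x\in X_3$ have a rich kernel $K$. Then $X_3$ is smooth of dimension $m-7$ near $x$, and the tangent space of its affine cone at $x$ is $(K^2)^\perp$. If $x$ is an isolated critical point of $\prod_ex_e^{u_e}$ on $X_3$ for some $u\in\Pi$, then $W$ is spatial.
\end{lemma}

\begin{proof}
Locally, $X_3$ is the zero set of the $3\times3$ Schur complement in the proof of Lemma \ref{lem:Persist}. Its differential sends $\dot x$ to the restriction of $Q_{\dot x}$ to $K$. This map is surjective by (R1), and its kernel is $(K^2)^\perp$.

Let $\Ycal$ be the set of pairs $(x',S)$ with $x'\in X_3$ near $x$ and $S\in\Sym^2K_{x'}$. It is a manifold of dimension $m-1$, which maps to $\Pi$ by $(x',S)\mapsto(x'_eS_{ee})$. A point $x'$ is critical for $u$ if and only if $u/x'\in K_{x'}^2$. In that case there is exactly one $S$ for which $(x',S)$ maps to $u$. So the map $\Ycal\to\Pi$ has an isolated point in its fiber over $u$, and it has finite fibers near that point. Choose a nearby point with $\mathrm{rank}\,S=3$. All solutions close to it, for exponents in $\Pi$, belong to $\Ycal$. Hence it is regular.
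\end{proof}

\begin{prop}\label{prop:MinorStep}
A configuration $W$ is spatial if and only if $W^\perp$ is. If $f$ is neither a loop nor a coloop and one of $M\setminus f$ and $M/f$ is spatial, then $W$ is spatial.
\end{prop}

\begin{proof}
For $x\in\T$, the kernel for $W^\perp$ at $1/x$ is $xK_x$, which is rich if and only if $K_x$ is. For $u\in\Pi$, the map $(x,S)\mapsto(1/x,(x_eS_{ee'}x_{e'})_{e,e'})$ identifies the solutions for $W$ and for $W^\perp$ that have $x\in\T$. This proves the first claim, and it reduces the second to the case of $M\setminus f$.

Since $f$ is not a coloop, restriction identifies $W$ with the configuration $W'$ of $M\setminus f$. Since $f$ is not a loop, $\lambda(z)=z_f$ is a nonzero linear form on $W'$. Let $(x,S)$ be a regular solution of rank three for $W'$, with $x\in\T$ and with rich kernel $K$.

We claim that $\lambda$ does not vanish on $K_{x'}$ for all $x'\in X_3$ near $x$. Suppose that it does. Then $\lambda=Q_x(y,\cdot)$ for some $y\in W'$. Given $\dot x\in(K^2)^\perp$ and $k\in K$, choose a curve $x(t)$ in the cone over $X_3$ with initial velocity $\dot x$, and choose $k(t)\in K_{x(t)}$ with $k(0)=k$. Differentiating $Q_{x(t)}(y,k(t))=0$ gives
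\[
\sum_e\dot x_ey_ek_e=-\lambda(\dot k)=0.
\]
Thus $yK\subset K^2$. By (R2) we have $y\in K$, so $\lambda=0$, which is a contradiction.

View $S$ as an element of $\Sym^2W$. By the claim and Lemma \ref{lem:Persist}, we may move $(x,S)$ slightly so that $S_{ff}\neq0$. Let $u$ be its vector of exponents, and set $x_f=u_f=0$. We obtain a solution for $W$. Every nearby solution for the same exponents also has $x_f=0$, so this solution is regular. Its kernel is rich by Lemma \ref{lem:Rich}(a). Now apply Lemma \ref{lem:Persist} to a nearby $u'\in\Pi$ with $u'_f\neq0$. The resulting solution has $x\in\T$ and a rich kernel.
\end{proof}

\begin{prop}\label{prop:Nonplanar}
The cut spaces of $K_5$ and $K_{3,3}$ are spatial.
\end{prop}

\begin{proof}
For $K_5$, let $x_{ij}=w_iw_j$, where $\sum_iw_i=0$ and all $w_i\neq0$. The Laplacian is $-ww^T$. So we have an immersed three-dimensional family in $X_3$, and the marked points are the vectors $\mathbf e_i-\mathbf e_j$ in $\{c\in\C^5\mid\sum_ic_i=0\}/\C w$. Take $w$ generic. The edges of each triangle give three distinct points on a line, and no other marked point lies on that line. The lines of the triangles $123$, $124$ and $134$ are not concurrent. The four edges at vertex $5$ avoid these lines and span the plane. Hence the kernel is rich by Lemma \ref{lem:Rich}(b). Since $m-7=3$, our family fills a neighborhood in $X_3$. For generic $u\in\Pi$, the monomial restricts to $\prod_iw_i^{U_i}$ with $U_i=\sum_ju_{ij}$. Its only critical point is $w=U$, which is generic, and Lemma \ref{lem:X3} applies.

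For $K_{3,3}$, let $x_{ij}=a_ib_j$, where $\sum_ia_i=\sum_jb_j=0$ and all entries are nonzero. The Laplacian has zero diagonal and rank two. This is an immersed family in $X_3$ of dimension $2=m-7$. Write $a^\perp=\langle\mathbf 1,\xi\rangle$ and $b^\perp=\langle\mathbf 1,\eta\rangle$. Each of $\xi$ and $\eta$ has distinct entries, and the marked points form the grid $(1:\xi_i:\eta_j)$. Lemma \ref{lem:Rich}(b) applies to two rows and one column. For generic $u\in\Pi$, the only critical point in the family is $a_i=\sum_ju_{ij}$, $b_j=\sum_iu_{ij}$, and we conclude as before.
\end{proof}

\begin{prop}\label{prop:Planar}
The cut spaces of the cube, $H$ and the octahedron are spatial.
\end{prop}

\begin{proof}
The octahedron is the planar dual of the cube, so by Proposition \ref{prop:MinorStep} we need only treat the first two graphs. Label the vertices of the cube $1,2,3,4,\bar1,\bar2,\bar3,\bar4$, with $\bar\imath$ adjacent to $j$ when $i\neq j$. We obtain $H$ by replacing $\bar4$ with a triangle.

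Let $\rho$ be a skew-symmetric $4\times4$ matrix with nonzero off-diagonal entries and nonzero row sums $\tau_i$. For $\{i,j,k,l\}=\{1,2,3,4\}$, give the edge $\bar\imath j$ the weight
\[
a_{ij}=\frac{\tau_i}{\rho_{ik}\rho_{il}}.
\]
In $H$, give the triangle edge $jk$ the weight $1/\rho_{4l}$, where $\{j,k,l\}=\{1,2,3\}$. The total weight at $\bar\imath$ is $\sigma_i=\tau_i^2/(\rho_{ij}\rho_{ik}\rho_{il})\neq0$. Eliminating $\bar\imath$ from the Laplacian creates an edge $jk$ of weight $a_{ij}a_{ik}/\sigma_i=1/\rho_{il}$. Once the barred vertices are eliminated, each pair $jk$ has weight $1/\rho_{il}+1/\rho_{li}=0$. So a vector in the kernel has arbitrary values $p_1,\dots,p_4$, and $\dim K_x=3$.

The edge $\bar\imath j$ marks the point given by the functional
\[
\sigma_i(p_{\bar\imath}-p_j)=a_{ik}(p_k-p_j)+a_{il}(p_l-p_j).
\]
Let $L_i$ be the line of functionals that do not involve $p_i$. The three edges at $\bar\imath$ mark points of $L_i$, which are distinct because $\sigma_i\neq0$. For generic $\rho$ they lie on no other line $L_j$. So the kernel is rich by Lemma \ref{lem:Rich}(c). Since $a_{ij}/a_{ik}=\rho_{ij}/\rho_{ik}$, the nine weights at $\bar1,\bar2,\bar3$ already immerse the five-dimensional space of points $[\rho]$. As $m-7=5$, the family fills a neighborhood in $X_3$.

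It remains to find an isolated critical point. We take $u\in\Pi$ supported on these nine edges, and we temporarily allow $\tau_4=0$. The pairs $([\rho],u)$ with $[\rho]$ critical form a vector bundle over an irreducible base. Nondegeneracy is a Zariski open condition on this bundle. So if some critical point is nondegenerate, then so is one with generic $\rho$. Let $u$ be generic and put $U_i=\sum_ju_{ij}$. The logarithm of the monomial is
\[
\sum_{i=1}^3\Big(U_i\log\tau_i-\sum_{l\neq i}(U_i-u_{il})\log\rho_{il}\Big).
\]
Let $\theta_i=\tau_i-\rho_{i4}$. The variable $\rho_{i4}$ occurs only in the $i$th summand, which has a single nondegenerate critical point in this variable, at $\rho_{i4}=(U_i-u_{i4})\theta_i/u_{i4}$. Substituting these values leaves, up to a constant,
\[
\sum_{k=1}^3\Big(u_{k4}\log\theta_k-(u_{ik}+u_{lk}+u_{i4}+u_{l4})\log\rho_{il}\Big),
\]
where $\{i,k,l\}=\{1,2,3\}$ and $i<l$. The six exponents are generic subject to having sum zero. The six linear forms $\theta_1,\theta_2,\theta_3,\rho_{12},\rho_{13},\rho_{23}$ represent the matroid of $K_4$. By Theorem \ref{thm:Huh} there are two nondegenerate critical points, and Lemma \ref{lem:X3} finishes the proof.
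\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RankThree}]
A connected minor of a connected matroid can be reached by single deletions and contractions through connected matroids \cite[Section 4.3]{Oxley}. No element removed along the way is a loop or a coloop. By Propositions \ref{prop:MinorStep}, \ref{prop:Nonplanar} and \ref{prop:Planar}, the cut space of $G$ is spatial. Lemma \ref{lem:Persist} provides the open set.
\end{proof}

\section{The Formula for the Number of Master Integrals}\label{sec:Formula}

We now state the general form of our result and carry out the Euler characteristic computations that it needs. Every 2-connected graph is built by 2-sums from cycles, bonds and simple 3-connected graphs \cite[Section 8.3]{Oxley}. We call the graphs of the last kind its \emph{3-connected pieces}.

\begin{thm}\label{thm:Main}
Let $G$ be a 2-connected graph with 3-connected pieces $G_1,\dots,G_t$. Then
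\[
\NM(G)\geq\prod_{i=1}^t\binom{\beta(G_i)+1}{2},
\]
and equality holds if and only if $G$ has no minor in $\Fcal$.
\end{thm}

A simple 3-connected graph has a $K_4$ minor, so its beta invariant is at least two. Hence $\NM(G)=1$ for series-parallel graphs and $\NM(G)\geq3$ for all others. In particular, outside the series-parallel case, $I(\nu)$ is never a product of Gamma functions and their reciprocals at affine forms in $(d,\nu)$ with integer coefficients on $\nu$. Indeed, the shifts of such a product span a space of dimension one.

\begin{ex}
By \cite{GZ}, $\beta(G)$ is the number of acyclic orientations of $G\setminus f$ whose only source and only sink are the two ends of $f$, in a prescribed order. We apply this to three families of 3-connected graphs of vertex width three.

The wheel with $n$ spokes has $\beta=n-1$. So $\NM=\binom n2$, as found in \cite{BBKP}.

The zigzag with $n\geq3$ loops has vertices $0,\dots,n$, the edges $\{i,i+1\}$ and $\{i,i+2\}$, and the edge $f=\{0,n\}$. The two outer paths of $G\setminus f$ must be directed from $0$ to $n$. The $n-2$ inner edges $\{i,i+1\}$ are free, except that no two consecutive ones may point backwards. So $\beta$ is the Fibonacci number $F_n$, and
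\[
\NM=\tfrac12F_n(F_n+1)=3,\ 6,\ 15,\ 36,\ 91,\ \dots
\]

The ladder propagator with $L\geq2$ loops has $L-1$ rungs, which can be oriented freely. So $\beta=2^{L-1}$ and $\NM=2^{L-2}(2^{L-1}+1)$.
\end{ex}

The formula comes from two incidence varieties. The first is the torus part of Bloch's incidence variety; see \cite{BDSW,BEK}.

\begin{prop}\label{prop:Euler}
For every 2-connected graph $G$,
\[
\NM(G)=\binom{\beta(G)+1}2-(-1)^m\sum_{k\geq3}\big(\lceil k/2\rceil-1\big)\chi(X_k).
\]
\end{prop}

\begin{proof}
Write $\beta=\beta(G)$ and $\chi_k=\chi(X_k)$. Since $\chi(\T)=0$, we have $\sum_{k\geq0}\chi_k=0$ and $\NM(G)=(-1)^m\sum_{k\geq1}\chi_k$. In $\T\times\P W$, let
\[
I_1=\{(x,[z])\mid z\in K_x\},\qquad I_2=\{(x,[z])\mid Q_x(z,z)=0\}.
\]
We compute their Euler characteristics along both projections. If $z_e=0$, then scaling $x_e$ is a free action of $\C^*$ on the fiber over $[z]$, so this fiber contributes nothing. Hence only the points of $P(W)$ contribute to the second projection.

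The fiber of $I_1$ over $x\in X_k$ is $\P^{k-1}$, and its fiber over a point of $P(W)$ is isomorphic to $P(W^\perp)$. Therefore
\begin{equation}\label{eqn:First}
\sum_kk\chi_k=(-1)^{r-1}\beta\cdot(-1)^{m-r-1}\beta=(-1)^m\beta^2.
\end{equation}

The fiber of $I_2$ over $x\in X_k$ is a quadric of rank $r-k$ in $\P^{r-1}$. Its Euler characteristic is $r$ if the rank is even and $r-1$ if the rank is odd. The fiber over a point of $P(W)$ is isomorphic to $\{x\in\T\mid\sum_ex_e=0\}$, which has Euler characteristic $(-1)^m$. Therefore $-\sum_{r-k\text{ odd}}\chi_k=(-1)^{m+r-1}\beta$. For either parity of $r$, this gives
\begin{equation}\label{eqn:Second}
\sum_{k\text{ odd}}\chi_k=(-1)^m\beta.
\end{equation}
The average of (\ref{eqn:First}) and (\ref{eqn:Second}) is $\sum_k\lceil k/2\rceil\chi_k=(-1)^m\binom{\beta+1}2$, and the claim follows.
\end{proof}

\begin{ex}
For $K_5$, every Laplacian of rank one has the form $-ww^T$. So $X_3$ is the family in Proposition \ref{prop:Nonplanar}, and $\chi(X_3)=-1$. Since $\beta=6$, we get $\NM(K_5)=21+1=22$.

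For $K_{3,3}$, a Laplacian of rank at most two is the Gram matrix of six nonzero vectors in $\C^2$. The three vectors on each side are pairwise orthogonal, so they lie on an isotropic line. Again $X_3$ is the family in Proposition \ref{prop:Nonplanar}, now with $\chi(X_3)=1$. Since $\beta=5$, we get $\NM(K_{3,3})=15+1=16$. In both cases $X_k$ is empty for $k>3$.
\end{ex}

\begin{lemma}\label{lem:Width}
If $G$ is simple and 3-connected and has vertex width at most three, then $X_k$ is empty for $k\geq3$.
\end{lemma}

\begin{proof}
Fix an edge order of width at most three. Let $V_\ell$ be the set of vertices that meet the first $\ell$ edges, and let $B_\ell\subset V_\ell$ consist of those that also meet a later edge. All degrees are at least three, so $V_2=B_2$, and this set has exactly three elements. Let $x\in\T$ and let $p\in\C^V$ lie in the kernel of the Laplacian. We show that if $p$ vanishes on $V_2$, then $p=0$. This gives $\dim K_x\leq2$.

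Assume that $p$ vanishes on $V_\ell$, where $\ell\geq2$, and that $e_{\ell+1}=vw$ with $w\notin V_\ell$. Either $B_\ell=V_\ell$, or $B_\ell$ separates $V_\ell\setminus B_\ell$ from $w$. In both cases $|B_\ell|=3$. Since $w\in B_{\ell+1}$, the vertex $v$ must leave $B_\ell$ at this step. So all other edges at $v$ have both ends in $V_\ell$. The Laplace equation at $v$ reads $x_{vw}p_w=0$, and $p$ vanishes on $V_{\ell+1}$.
\end{proof}

The last ingredient is the factorization under insertion of a propagator subgraph from \cite{BBKP}. We include a proof in our notation.

\begin{lemma}\label{lem:TwoSum}
If $G$ is a 2-sum of $G_1$ and $G_2$, then $\NM(G)=\NM(G_1)\NM(G_2)$. Cycles and bonds have $\NM=1$.
\end{lemma}

\begin{proof}
Let $f$ be the common edge, and write $\psi_{G_i}=A_i+x_fB_i$. Then $\psi_G=A_1B_2+B_1A_2$. Let $\T_i$ be the projective torus on $E(G_i)-f$, and let $Y_i\subset\T_i$ be the set where $A_iB_i\neq0$. The set $\{\lambda\in\C^*\mid a\lambda+b\neq0\}$ has Euler characteristic $-1$ if $ab\neq0$, and $0$ otherwise. Projecting to $\T_i$ shows that $X_0$ has Euler characteristic $-\chi(Y_i)$ for $G_i$. Projecting to $\T_1\times\T_2$ shows that it has Euler characteristic $-\chi(Y_1)\chi(Y_2)$ for $G$. The signs agree because $|E(G)|=|E(G_1)|+|E(G_2)|-2$. For a bond or a cycle, the zero set of $\psi_G$ is given by $\sum_ex_e=0$ or $\sum_e1/x_e=0$, so $\NM=1$.
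\end{proof}

\begin{ex}
The 2-sum of two copies of $K_4$ has $\beta=4$ and $\NM=9<\binom52$. So 3-connectivity is needed in Theorem \ref{thm:Intro}. The next section shows where it enters.
\end{ex}

\section{Monodromy of Pairs of Critical Points}\label{sec:Monodromy}

Our aim in this section is to verify the hypothesis of Proposition \ref{prop:Pairs} for every pair.

\begin{lemma}\label{lem:Key}
Let $W$ be the cut space of a simple 3-connected graph and let $u\in\Pi$ be generic. If $(z,\phi)$ and $(z',\phi')$ are distinct points over $u$, then $\dim K_{u/(zz')}=2$.
\end{lemma}

We exhibit one such pair and show that monodromy carries it to all the others. This requires only that $\Gamma(M)$ be doubly transitive, and we make no attempt to identify the group. The induction uses two degenerations of $u$. The first is the deletion--contraction degeneration that underlies soft limits of likelihood equations \cite{ABFKST}.

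\begin{prop}\label{prop:Soft}
Let $\delta\subset E$ be independent and coindependent, with $|E\setminus\delta|\geq2$. Let $u\in\Pi$ be generic subject to $u_e=0$ for $e\in\delta$. Then $u\in\Pi^\circ$. The simple points over $u$ correspond to the points over $u$ for the minors $M/\delta_1\setminus\delta_2$, where $\delta=\delta_1\sqcup\delta_2$. At such a point, $z$ vanishes exactly on $\delta_1$ and $\phi$ vanishes exactly on $\delta_2$.
\end{prop}

\begin{proof}
The coordinates indexed by $\delta$ are linearly independent on $W$ and on $W^\perp$. So the equations $z_e=0$ for $e\in\delta_1$ and $\phi_e=0$ for $e\in\delta_2$ transversally cut out a submanifold of $\Lambda$. Restriction to $E\setminus\delta$ identifies it with the space $\Lambda$ of $N=M/\delta_1\setminus\delta_2$. It contains $\beta(N)$ points over $u$, which are simple for $N$.

Since $u$ is generic, these points avoid any given proper subvariety of the submanifold. In particular, $\phi_e\neq0$ for $e\in\delta_1$ and $z_e\neq0$ for $e\in\delta_2$. So the functions $z_e\phi_e$ with $e\in\delta$ are transversal local equations of the submanifold, and the points are simple for $M$ as well. No element of $\delta$ becomes a loop or a coloop while the others are removed. Hence the numbers $\beta(N)$ add up to $\beta(M)$.
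\end{proof}

The second degeneration makes the exponents on a cocircuit small. For the star of a vertex, it describes the possible potentials at that vertex while the rest of the graph stays almost fixed.

\begin{prop}\label{prop:Star}
Let $M$ be simple and connected. Let $D$ be a cocircuit with $h+1\geq3$ elements such that $M\setminus D$ is connected and has at least two elements, and fix $f\in D$. Let $u^0\in\Pi$ be generic subject to vanishing on $D$, and let $\Omega\subset\Pi$ be a ball around $u^0$. There is a point $u\in\Omega$, generic subject to $u_f=0$, and a set $\Bcal$ of $h$ simple points over $u$ with the following properties.
\begin{enumerate}
\item[(a)] One point of $\Bcal$ has $z_f=0$, and the others have $\phi_f=0$.
\item[(b)] Every permutation of $\Bcal$ is induced by a loop in $\Pi^\circ$.
\item[(c)] Every permutation of the $h-1$ points with $\phi_f=0$ is induced by a loop in $\Omega$ through generic points of the hyperplane $u_f=0$.
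\end{enumerate}
Moreover, over some generic point of $\Pi$ there are two distinct points for which $\dim K_{u/(zz')}=2$.
\end{prop}

\begin{proof}
Put $F=E\setminus D$ and $\delta=D-f$. Rescale the coordinates of $W$, and inversely those of $W^\perp$, so that $W$ contains the indicator vector $\mathbf 1_D$. A vector $z\in W$ is determined by $w=z|_F$ and $y=z_f$. For $e\in\delta$ we have $z_e=y-n_e(w)$. The linear forms $n_e$ are nonzero and distinct because $M$ is simple.

Fix $e_0\in F$ and normalize $w_{e_0}=1$. Take $u_e=u^0_e$ for $e\in F-e_0$ and $u_e=\epsilon v_e$ for $e\in D$, with $\epsilon\neq0$, and let $u_{e_0}$ be determined by $u\in\Pi$. We work where $z_e\neq0$ for all $e\neq f$, so that $\phi_e=u_e/z_e$ for these $e$. Orthogonality to $\mathbf 1_D$ forces $\phi_f=-\sum_{e\in\delta}\phi_e$. The remaining equations of the fiber $\pi^{-1}(u)$ are
\begin{align}
v_f+y\sum_{e\in\delta}\frac{v_e}{y-n_e(w)}&=0,\label{eqn:StarOne}\\
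\sum_{e\in F-e_0}u^0_e\,\frac{dw_e}{w_e}&=\epsilon\sum_{e\in\delta}\frac{v_e\,dn_e}{y-n_e(w)},\label{eqn:StarTwo}
\end{align}
where the second is an equality of covectors on the affine space $w_{e_0}=1$.

Now set $\epsilon=0$ in these equations. Then (\ref{eqn:StarTwo}) is the critical point equation for $M\setminus D$. Since this matroid is connected, there is a nondegenerate solution $w^0$. By genericity of $u^0$, the numbers $c_e=n_e(w^0)$ are nonzero and distinct. Equation (\ref{eqn:StarOne}) says that $y$ is a root of
\[
R_v(y)=v_f\prod_{e\in\delta}(y-c_e)+y\sum_{e\in\delta}v_e\prod_{e'\in\delta-e}(y-c_{e'}).
\]
By Lagrange interpolation, $v\mapsto R_v$ is an isomorphism onto the polynomials of degree at most $h$. Also $v_f=0$ if and only if $R_v(0)=0$.

Let $\mathcal V$ be the set of $v$ for which $R_v$ has $h$ distinct roots, none equal to any $c_e$. For $v\in\mathcal V$, the Jacobian matrix of the system at $\epsilon=0$ is block triangular and invertible at each of these $h$ solutions. They therefore continue to $h$ simple points for small $\epsilon\neq0$, uniformly on compact subsets of $\mathcal V$.

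Choose a base point in $\mathcal V$ with $v_f=0$. There (\ref{eqn:StarOne}) factors as $y\phi_f=0$, which gives (a). Loops in $\mathcal V$ induce all permutations of the roots. Loops with $v_f=0$ induce all permutations of the nonzero roots. Choose finitely many loops that realize these permutations, and take $\epsilon$ small. A slight perturbation of the base point and the loops moves them off any given proper subvariety of $\Pi$, or of the hyperplane $u_f=0$, without changing the permutations. This proves (b) and (c).

For the last claim, take $v\in\mathcal V$ with $v_f\neq0$, and let $z$ and $z'$ come from two different roots. As $\epsilon\to0$, the vector $x=u/(zz')$ tends to $u^0/(w^0)^2$ on $F$ and to zero on $D$. The limit of $Q_x$ is pulled back from a form on $W|_F$ whose kernel is $\C w^0$. So it has a two-dimensional kernel. Hence $\dim K_x\leq2$ for small $\epsilon$, and this persists when $u$ is moved to a generic point. Equality holds since $z,z'\in K_x$.
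\end{proof}

\begin{prop}\label{prop:Transitive}
If $M$ is the cycle matroid of a simple 3-connected graph $G$, or its dual, then $\Gamma(M)$ is doubly transitive.
\end{prop}

\begin{proof}
Since $\Gamma(M)=\Gamma(M^*)$, we may use either matroid. We induct on $m$. If $G$ is the wheel with $n$ spokes, apply Proposition \ref{prop:Star}(b) to the set of spokes. Here $h=n-1=\beta(G)$, so $\Gamma(M)$ is the full symmetric group.

Otherwise, Tutte's wheel theorem \cite{Tutte61} gives an edge $f$ such that $G\setminus f$ or $G/f$ is simple and 3-connected. In the first case, let $M$ be the cycle matroid of $G$, and let $D$ be the star of an end of $f$. In the second case, let $M$ be its dual, and let $D$ be an induced cycle through $f$ such that $G-V(D)$ is connected. Such a cycle exists by \cite{Tutte63}. We claim that in both cases
\begin{itemize}
\item $M$ is simple and $D$ is a cocircuit with at least four elements,
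\item $M\setminus D$ is connected and has at least two elements, and
\item $D$ is independent in $M$.
\end{itemize}
In the first case, the ends of $f$ have degree at least four, removing a vertex leaves a 2-connected graph, and a star is a forest. In the second case, $G$ is 3-edge-connected, and $D$ is not a triangle because $G/f$ is simple. The graph $G/D$ has no loops and no cut vertex. Finally, every vertex of $D$ has a neighbor in $G-V(D)$, so $D$ contains no edge cut. This proves the claim.

Let $N=M\setminus f$ and $N'=M/f$. By induction, $\Gamma(N)$ is doubly transitive. By Proposition \ref{prop:Soft} applied to $\{f\}$, the set of simple points over a generic point of the hyperplane $u_f=0$ is a disjoint union $\Zcal\sqcup\Zcal'$. Here $\Zcal$ is the fiber for $N$, where $\phi_f=0$, and $\Zcal'$ is the fiber for $N'$, where $z_f=0$. Loops through generic points of this hyperplane generate a subgroup $\Gamma_f\subset\Gamma(M)$. It preserves both parts and maps onto $\Gamma(N)$ and onto $\Gamma(N')$.

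The set $D-f$ is independent in $N'$ because $D$ is independent in $M$. It is coindependent in $N'$ because it is a proper subset of a cocircuit of $M$. So by Proposition \ref{prop:Soft}, the point $u^0$ of Proposition \ref{prop:Star} lies in the set $\Pi^\circ$ for $N'$. Choose $\Omega$ so small that the covering for $N'$ is trivial over $\Omega\cap\{u_f=0\}$, and use the base point given by Proposition \ref{prop:Star}. Since $h-1\geq2$, part (c) gives an element of $\Gamma_f$ that acts trivially on $\Zcal'$ and nontrivially on $\Zcal$.

The kernel of $\Gamma_f\to\Gamma(N')$ thus maps to a nontrivial normal subgroup of $\Gamma(N)$. A nontrivial normal subgroup of a doubly transitive group is transitive. Since $\Gamma(N')$ is transitive too, $\Zcal\times\Zcal'$ is a single orbit of $\Gamma_f$. The ordered pairs of distinct points of $\Zcal$ also form a single orbit of $\Gamma_f$.

The set $\Bcal$ contains two points of $\Zcal$ and one point of $\Zcal'$. By part (b), the two orbits just found lie in the same orbit of $\Gamma(M)$. So the stabilizer of a point of $\Zcal$ is transitive on all the other points. As $\Gamma(M)$ is transitive, it is doubly transitive.
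\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Key}]
Over a dense Zariski open subset of $\Pi$, the ordered pairs of distinct points in a fiber form a finite covering. By Proposition \ref{prop:Transitive}, its total space is connected and smooth, hence irreducible. The condition $\dim K_{u/(zz')}\geq3$ defines a closed subvariety. This subvariety is proper by the last claim of Proposition \ref{prop:Star}, applied to the star of any vertex. Its image therefore misses a generic $u$.
\end{proof}

\section{Counting the Regular Solutions}\label{sec:Count}

It remains to combine the solutions of rank at most two with those of Section \ref{sec:Minors}.

\begin{proof}[Proof of Theorem \ref{thm:Intro}]
Let $\beta=\beta(G)$ and let $u\in\Pi$ be generic. By Proposition \ref{prop:Pairs} and Lemma \ref{lem:Key}, $u$ has $\beta$ regular solutions of rank one and $\binom\beta2$ regular solutions of rank two. Corollary \ref{cor:Lower} gives $\NM(G)\geq\binom{\beta+1}2$.

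If $G$ has vertex width at most three, then equality follows from Proposition \ref{prop:Euler} and Lemma \ref{lem:Width}. If not, then $G$ has a minor in $\Fcal$ by Theorem \ref{thm:BCDY}. We may then choose the generic point $u$ inside the open set of Theorem \ref{thm:RankThree}. It has a further regular solution, of rank three, so the inequality is strict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
By Lemma \ref{lem:TwoSum}, we have $\NM(G)=\prod_i\NM(G_i)$. Theorem \ref{thm:Intro} gives the inequality. Together with Theorem \ref{thm:BCDY}, it shows that equality holds if and only if no $G_i$ has a minor in $\Fcal$. Each $G_i$ is a minor of $G$, and a simple 3-connected minor of a 2-sum is a minor of one of the summands. Since the graphs in $\Fcal$ are simple and 3-connected, equality holds if and only if $G$ has no minor in $\Fcal$.
\end{proof}

\end{document}
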